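# Optimal Gradient Approximations in Derivative-Free Optimization with Bounded Noise

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constants, how accurately the gradient of a smooth function of $n$ variables can be estimated from $N$ function values with bounded noise. The results cover Lipschitz gradients and Lipschitz Hessians, deterministic and randomized methods, and every budget from that of finite differences upward. They also give the smallest gradient norm at which the norm condition can be guaranteed. For an $L$-Lipschitz gradient, noise level $\epsilon_f$ and $O(n)$ evaluations, the optimal error is of order $n^{1/2}\sqrt{L\epsilon_f}$ for deterministic methods and $n^{1/4}\sqrt{L\epsilon_f}$ for randomized methods. For larger budgets, noise that is a fixed function of the sample point can be strictly easier to handle than noise that reacts to the method.

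## 1 Introduction

Consider the minimization of a smooth function $\phi:\mathbb R^n\to\mathbb R$ whose values can be computed only up to an error $\epsilon_f$. Descent methods for this problem replace the gradient by an estimate $g(x)$. Their analysis commonly rests on the *norm condition*
$$\|g(x)-\nabla\phi(x)\|\le\theta\|\nabla\phi(x)\|. \tag{1.1}$$

Berahas, Cao, Choromanski and Scheinberg [1] found sufficient conditions for (1.1) for seven estimators. Each requires $\|\nabla\phi(x)\|$ to exceed a threshold. The threshold grows like $\sqrt n$ for finite differences, like $n$ for Gaussian and sphere smoothing, and like $n^{7/6}$ for central smoothing under a Lipschitz Hessian. They concluded in favor of finite differences and interpolation, and left open whether randomization helps in some noisy setting. We find the optimal threshold over all methods. It shows that randomization helps under the assumptions of [1] themselves.

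Several later works are close to ours. The survey [2] sharpens the bias bounds for smoothing. Random orthogonal frames are analyzed by Feng and Wang [3] and by Loginov et al. [4]. For Lipschitz Hessians, Proposition 1 of [4] already gives root mean square error of order $n^{1/3}$ with $2n$ evaluations. The exponent $1/4$ for Lipschitz gradients comes from the same mechanism, concentration on the sphere, which Shamir [5] used for two-point estimators. Lower bounds based on a hidden linear direction appear in [4, 6, 7]. Those papers determine the noise tolerated in various convex optimization problems up to logarithmic factors, typically $\sqrt{\log N}$ in [4, 7]. Upper bounds for deterministic regular simplices and spherical designs are given in [8, 9].

Our contributions are the following.

- We prove matching upper and lower bounds for deterministic methods. The lower bounds allow arbitrary, adaptively chosen sample sets, and separate deterministic from randomized methods by a power of $n$.
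- We find the order of the randomized error jointly in $n$, $N$ and the failure probability, with no logarithmic gap. The answer differs between two natural models of bounded noise.
- We improve the guarantees of [1] for the smoothing estimators themselves.

**Organization.** The rest of this section states the assumptions and the main theorem. Section 2 constructs the estimators, Section 3 proves the lower bounds, and Section 4 concludes. An interpolation lemma is proved in Appendix A.

### 1.1 Assumptions

**Assumption 1.1 (Bounded noise).** An evaluation at $y$ returns a number $f(y)$ with $|f(y)-\phi(y)|\le\epsilon_f$.

**Assumption 1.2 (Smoothness of order $p$).** Either $p=2$ and $\nabla\phi$ is $L$-Lipschitz, or $p=3$ and $\nabla^2\phi$ is $M$-Lipschitz in operator norm. We write $L_2=L$ and $L_3=M$.

The constants $\epsilon_f,L_p>0$ are known. A *method* makes at most $N$ evaluations, at points that may depend on earlier answers, and returns $g(x)$. A randomized method may also use a random seed.

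The function $\phi$ is always chosen before the run. The noise is *fixed* if $f$ is a Borel function, also chosen before the run. It is *adversarial* if each answer may depend on all queries made so far. The two models coincide for deterministic methods, which may be assumed not to repeat a query.

The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive absolute constants. The set $B(y,R)$ is a closed Euclidean ball.

### 1.2 Summary of Results

Let $E$ be the infimum of the bounds on $\|g(x)-\nabla\phi(x)\|$ that some method guarantees on every instance. Let $\Gamma(\theta)$ be the infimum of the numbers $\Gamma$ such that some method guarantees (1.1) whenever $\|\nabla\phi(x)\|\ge\Gamma$. For randomized methods, a guarantee must hold with probability at least $1-\delta$. Put
$$\Lambda_2=\sqrt{L\epsilon_f},\qquad \Lambda_3=\sqrt[3]{M\epsilon_f^2},\qquad k=\log\frac1\delta,$$
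$$d=\log\Big(1+\frac Nn\Big),\qquad q=\min\Big\{\frac Nn,\ \log\Big(1+\frac Nk\Big)\Big\}.$$

**Theorem 1.3.** Let $n\ge1$, $4^{-n}\le\delta\le1/4$ and $0<\theta\le1/2$. Let $N\ge n+1$ if $p=2$, and $N\ge2n$ if $p=3$. Under Assumptions 1.1 and 1.2, $E/\Lambda_p$ is within absolute constant factors of the corresponding entry of Table 1. In all six cases,
$$\Gamma(\theta)\asymp E/\theta .$$

**Table 1.** Order of the optimal error $E/\Lambda_p$.

| Methods and noise | Lipschitz gradient | Lipschitz Hessian |
|---|---|---|
| Deterministic | $(1+n/d)^{1/2}$ | $(1+n/d)^{1/3}+\sqrt n\,d^{-2/3}$ |
| Randomized, adversarial noise | $(1+n/d)^{1/4}$ | $(1+n/d)^{1/3}$ |
| Randomized, fixed noise | $(1+n/q)^{1/4}$ | $(1+n/q)^{1/3}$ |

Thus forward and central finite differences are optimal among deterministic methods with $O(n)$ evaluations. For Lipschitz gradients, a deterministic method needs $e^{\Omega(\sqrt n)}$ evaluations to match a randomized method with $n+1$. The last two rows also differ: for $N\asymp n\log n$ and constant $\delta$, we have $d\asymp\log\log n$ and $q\asymp\log n$.

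## 2 Gradient Approximations and Sampling

In all proofs we replace $\phi$ by $y\mapsto\phi(x+(\epsilon_f/L_p)^{1/p}y)/\epsilon_f$. Then $x=0$ and $\epsilon_f=L_p=1$, and gradients are measured in units of $\Lambda_p$. Denote the resulting class by $\mathcal F_p$, and put $a=\nabla\phi(0)$.

Let $h(y)=f(y)$ if $p=2$, and $h(y)=(f(y)-f(-y))/2$ if $p=3$. Taylor's theorem gives
$$h(y)=a\cdot y+r(y)+\epsilon,\qquad |\epsilon|\le1,\qquad \|\nabla r(y)\|\le\|y\|^{p-1}, \tag{2.1}$$
where $r$ depends only on $\phi$. The second choice of $h$ satisfies (2.1) for $p=2$ as well, and makes $r$ odd.

We use standard sub-Gaussian, Bernstein and Vapnik–Chervonenkis estimates [10], and the following facts [11]. If $\gamma$ is a Gaussian measure with identity covariance and $F$ is 1-Lipschitz, then
$$\mathbb E_\gamma e^{\lambda(F-\mathbb E_\gamma F)}\le e^{\lambda^2/2},\qquad \mathbb E_\nu F-\mathbb E_\gamma F\le\sqrt{2\,\mathrm{KL}(\nu\|\gamma)}. \tag{2.2}$$
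The first inequality also holds for $\gamma$ conditioned on a convex set. With another absolute constant in the exponent, it holds for the uniform distribution on the sphere of radius $\sqrt n$.

### 2.1 Gradient Estimation via Deterministic Sample Sets

Say that a finite set $Y$ *has accuracy $G$* if every $\phi\in\mathcal F_p$ with $|\phi|\le1$ on $Y$ satisfies $\|\nabla\phi(0)\|\le G$. Given such a set, sample it and return the gradient at $0$ of a member of $\mathcal F_p$ consistent with the answers. The error is at most $2G$, because half the difference of two consistent functions is bounded by 1 on $Y$.

**Theorem 2.1.** The upper bounds in the first row of Table 1 hold.

*Proof.* If $N<8n$, forward or central differences with unit step give error $O(\sqrt n)$, which suffices. Otherwise let $s$ be the largest power of two with $s\le n$ and $n8^s\le N$. Then $s\asymp\min\{n,d\}$.

Suppose a set in $\mathbb R^m$, $m\le n$, has accuracy $G$ and at most $8^s$ points. Place copies of it in $\lceil n/m\rceil$ coordinate subspaces that cover all coordinates. Their union has at most $N$ points and accuracy $G\sqrt{2n/m}$.

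For $p=2$, take $m=s$ and use the origin together with a $1/2$-net of the unit sphere of size at most $5^s$. On the net $|a\cdot y|\le5/2$, so this set has accuracy 5.

For $p=3$, let $m$ be the largest power of two not exceeding $\min\{n,s^3\}$. Put
$$m_j=\min\{8^j,\,2^jm/s\},\qquad 0\le j\le J=\log_2s .$$
Then $m_0=1$, $m_J=m$ and $m_j/m_{j-1}\in\{2,4,8\}$. Regard $\mathbb R^{m_j}$ as an orthogonal sum of at most four *pairs* of copies of $\mathbb R^{m_{j-1}}$.

Let $Y_0=\{\pm\sigma\}$. Let $Y_j$ consist of the vectors supported on one pair whose two components both belong to $Y_{j-1}$. Since $|Y_j|\le4|Y_{j-1}|^2$, we have $|Y_J|\le8^s/4$. Each $Y_j$ is invariant under changes of sign of the coordinates.

If $\xi$ is uniform on the nonnegative vectors of $Y_j$, then
$$\|\xi\|^2=2^j\sigma^2,\qquad \mathbb E\xi=\frac{2^j\sigma}{m_j}(1,\dots,1).$$
Let $A_j$ be the supremum over $\phi\in\mathcal F_3$ of
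$$\big|\mathbb E[\phi(\xi)-\phi(-\xi)]-2\nabla\phi(0)\cdot\mathbb E\xi\big|.$$
Taylor's theorem gives $A_0\le\sigma^3/3$. For $j\ge1$, condition on the pair and write $\xi=\xi'+\xi''$ with independent components. We have
$$\phi(\xi)-\phi(-\xi)=\frac12\sum_\pm\big[\phi(\pm\xi''+\xi')-\phi(\pm\xi''-\xi')\big]+\frac12\sum_\pm\big[\phi(\pm\xi'+\xi'')-\phi(\pm\xi'-\xi'')\big].$$
Apply the definition of $A_{j-1}$ to each bracket, and use
$$\big\|\tfrac12(\nabla\phi(y)+\nabla\phi(-y))-\nabla\phi(0)\big\|\le\tfrac12\|y\|^2 .$$
This gives $A_j\le2A_{j-1}+2\sigma^34^{j-1}/\sqrt{m_{j-1}}$. Therefore
$$\frac{A_J}{s}\le\sigma^3\Big(\frac13+\sum_{j<J}\frac{2^j}{\sqrt{m_j}}\Big)\lesssim\sigma^3\kappa,\qquad \kappa=1+\frac s{\sqrt m}.$$

Suppose $|\phi|\le1$ on $Y_J$. By sign invariance we may assume $a\ge0$. Then $2s\sigma\|a\|_1/m\le2+A_J$. With $\sigma=(s\kappa)^{-1/3}$, we obtain $\|a\|_1\lesssim ms^{-2/3}\kappa^{1/3}$.

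Kashin's theorem [12] provides an orthogonal matrix $U$ with $\|a\|_1+\|U^\top a\|_1\ge c\sqrt m\|a\|$ for all $a\in\mathbb R^m$. Hence $Y_J\cup UY_J$ has accuracy $C\sqrt m\,s^{-2/3}\kappa^{1/3}$. Since $\kappa\lesssim1+s/\sqrt n$, the accuracy in $\mathbb R^n$ is $O(\sqrt n\,s^{-2/3}+(n/s)^{1/3})$. ∎

### 2.2 Gradient Estimation via Random Rotations

For $p=2$, let $w_1,\dots,w_m$ be the $m=n+1$ vertices of a regular simplex inscribed in the unit sphere. For $p=3$, take the $m=2n$ vectors $\pm e_i$. Let $U$ be uniform on $SO(n)$, put $u_i=Uw_i$, and define
$$g(x)=\frac n{m\sigma}\sum_{i=1}^m f(x+\sigma u_i)u_i. \tag{2.3}$$
For $p=3$ this is the estimator of [4]. We need a bound with exponentially small failure probability.

**Theorem 2.2.** Let $n\ge3$. Under adversarial noise, (2.3) satisfies
$$\|g(x)-\nabla\phi(x)\|\le\frac{\sqrt n\,\epsilon_f}{\sigma}+CL_p\sigma^{p-1}$$
with probability at least $1-4^{-n}$. For $\sigma=(\sqrt n\,\epsilon_f/L_p)^{1/p}$, the bound is $Cn^{(p-1)/(2p)}\Lambda_p$.

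*Proof.* We have $\sum_iu_i=0$ and $\sum_iu_iu_i^\top=(m/n)I$, and $f$ may be replaced by $h$ in (2.3). Let $\mu$ be the mean of $r$ on the sphere of radius $\sigma$. Then
$$\|g-a\|\le\frac{\sqrt n}\sigma\,(1+V(U)),\qquad V(U)^2=\frac1m\sum_i\big(r(\sigma Uw_i)-\mu\big)^2 .$$
The map $u\mapsto r(\sigma u)$ is $\sigma^p$-Lipschitz on the unit ball. Concentration on the sphere gives $\mathbb EV\lesssim\sigma^p/\sqrt n$. Also,
$$|V(U)-V(U')|\le\frac{\sigma^p}{\sqrt n}\|U-U'\|_F .$$
A 1-Lipschitz function on $SO(n)$ exceeds its mean by $t$ with probability at most $e^{-(n-2)t^2/24}$ [13, Theorem 5.17]. Thus $V\lesssim\sigma^p/\sqrt n$ with the required probability. ∎

### 2.3 Gradient Estimation via Smoothing

Let $u_1,\dots,u_m$ be independent and either standard Gaussian or uniform on the sphere of radius $\sqrt n$. Up to a rescaling of $\sigma$ in the second case, the central smoothing estimators of [1] are
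$$g(x)=\frac1m\sum_{i=1}^m\frac{f(x+\sigma u_i)-f(x-\sigma u_i)}{2\sigma}\,u_i. \tag{2.4}$$
The forward versions use the quotient $(f(x+\sigma u_i)-f(x))/\sigma$.

**Theorem 2.3.** If $m\ge Cn/\theta^2$, then with probability at least $1-4^{-n}$ the estimator (2.4) satisfies
$$\|g(x)-\nabla\phi(x)\|\le\frac\theta2\|\nabla\phi(x)\|+C\Big(\frac{\epsilon_f}\sigma+L_p(\sigma\sqrt n)^{p-1}\Big).$$
For $p=2$, the forward versions satisfy this bound with the additional term $CL\sigma n\sqrt{n/m}$.

*Proof.* Let $X$ have rows $u_i^\top$, and let $\bar u$ be the sample mean. Except with probability $e^{-4n}$, both $\|X^\top X/m-I\|$ and $\|\bar u\|$ are $O(\sqrt{n/m})$ [10, Chapter 4].

Let $P$ be the projection onto $B(0,C_1\sqrt n)$. Put $\tilde r(u)=r(\sigma Pu)$ and $\mu=\mathbb E\tilde r$. In the central case $\mu=0$. The function $\tilde r$ has Lipschitz constant $\lambda=\sigma^p(C_1\sqrt n)^{p-1}$. By (2.2) and Bernstein's inequality, the empirical mean square of $\tilde r-\mu$ is $O(\lambda^2)$ except with probability $e^{-4n}$.

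For $C_1$ large,
$$\mathbb E\big(r(\sigma u)-\tilde r(u)\big)^2\le\sigma^{2p}\,\mathbb E\big[\|u\|^{2p}\mathbf 1_{\|u\|>C_1\sqrt n}\big]\le\lambda^2e^{-4n}.$$
By Markov's inequality, the empirical mean square of this difference is at most $\lambda^2$ except with probability $e^{-4n}$. The central bound now follows from
$$g=\frac1mX^\top Xa+\frac1{m\sigma}X^\top\big(r(\sigma u_i)-\mu+\epsilon_i\big)_{i\le m}.$$
The forward version has the extra term $(\mu-f(0))\bar u/\sigma$, and $|\mu-f(0)|\le1+\sigma^2n/2$. ∎

With the best $\sigma$, central smoothing satisfies (1.1) above the threshold $Cn^{1/4}\Lambda_2/\theta$ for $p=2$, and above $Cn^{1/3}\Lambda_3/\theta$ for $p=3$. The sample size has no factor $1/\delta$ or $\log(n/\delta)$.

### 2.4 Gradient Estimation via Regression on the Largest Residuals

To exploit larger budgets, we pass to a model problem. For $1\le t\le\sqrt n$, the task is to estimate $b\in\mathbb R^n$ from values
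$$A(u)=b\cdot u+\ell(u)+\epsilon,\qquad \ell\text{ is 1-Lipschitz},\qquad|\epsilon|\le t. \tag{2.5}$$

**Lemma 2.4.** Under adversarial noise, at most $ne^{Ct^2}$ standard Gaussian queries to (2.5) yield $\|\hat b-b\|\le C_0$ with probability at least $1-e^{-5n}$, where $C_0$ is absolute.

*Proof.* Let $\mu=\mathbb P(\mathcal N(0,1)\ge t)\ge e^{-Ct^2}$. Take $m=\lceil Cn/\mu^2\rceil$ points $u_i$, and put $j=\lceil m\mu/2\rceil\ge n$. Define the norm $\|z\|_{(j)}$ as the average of the $j$ largest numbers $|z_i|$. Let $(\hat c,\hat b)$ minimize $\|(A(u_i)-\hat c-\hat b\cdot u_i)_i\|_{(j)}$. This is a linear program.

Halfspaces have VC dimension $n+1$. Hence, except with probability $e^{-6n}$, every halfspace has empirical measure within $\mu/2$ of its Gaussian measure. On this event,
$$\|(c+v\cdot u_i)_i\|_{(j)}\ge t\|v\|\qquad\text{for all }c\in\mathbb R,\ v\in\mathbb R^n .$$

There are at most $(4e/\mu)^j$ signed subsets of $j$ indices. By (2.2), each signed average of $\ell(u_i)-\mathbb E\ell$ exceeds $Ct$ with probability at most $e^{-jC^2t^2/2}$. So $\|(\ell(u_i)-\mathbb E\ell)_i\|_{(j)}\lesssim t$ except with probability $e^{-6n}$.

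The residual norms of both $(\mathbb E\ell,b)$ and $(\hat c,\hat b)$ are then $O(t)$. The triangle inequality gives $t\|\hat b-b\|\lesssim t$. ∎

### 2.5 Gradient Estimation via Adaptive Reweighting

For fixed noise, the exponential cost need not be multiplied by $n$. We first find a distribution of base points over which the gradient of the smoothed noise nearly cancels, and then take differences around those points. Exponential weights were used against bounded noise, in a different way, in [14].

**Lemma 2.5.** If $\epsilon$ in (2.5) is a fixed function of $u$, then $Cnt^2+ke^{Ct^2}$ queries yield $\|\hat b-b\|\le C$ with probability at least $1-\delta/2$.

*Proof.* Below, $z,w,w_1,w_2,\dots$ are independent standard Gaussian vectors.

Apply Lemma 2.4 to $A/t$, with noise level 1, and subtract the resulting linear estimate from $A$. Then subtract the average of $n$ independent values $A(z+w)$. These steps cost $O(n)$ queries. By (2.2), except with probability $2e^{-5n}\le\delta/4$, they reduce the problem to the case
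$$\|b\|\le C_0t,\qquad|\mathbb E\ell(z+w)|\lesssim t .$$

Suppose $\|b\|\le D$, where $\max\{400,4C_0\}\le D\le C_0t$. In particular $t\ge4$. We describe a stage that finds $b$ to within $D/2$, fails with probability at most $\delta/(4t)$, and costs $Cnt^2/D^2+ke^{Ct^2}$ queries. After each stage we subtract the linear estimate and halve $D$. There are at most $t$ stages, and summing their costs proves the lemma.

*Step 1: an ideal distribution.* Write
$$\bar A(z)=\mathbb E_wA(z+w)=b\cdot z+Q(z).$$
The function $Q$ is the sum of a 1-Lipschitz function and a function bounded by $t$. It is smooth, with $\|\nabla Q\|\le1+t\le2t$.

Put $\beta=t/D$. Let $\nu$ have density proportional to $e^{\beta\bar A}$ with respect to $\mathcal N(0,I)$. Equivalently, it has density proportional to $e^{\beta Q}$ with respect to $\gamma=\mathcal N(\beta b,I)$. Let $H=\sqrt{2\,\mathrm{KL}(\nu\|\gamma)}$. Jensen's inequality and (2.2) give
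$$H^2/2\le\beta(\mathbb E_\nu Q-\mathbb E_\gamma Q)\le\beta(H+2t),$$
so $H\le2\beta+2\sqrt{\beta t}$. Integration by parts gives $\beta\,\mathbb E_\nu\nabla Q=\mathbb E_\nu z-\beta b$. This vector has norm at most $H$ by (2.2). Hence
$$\|\mathbb E_\nu\nabla Q\|\le2+2\sqrt D. \tag{2.6}$$

*Step 2: computable weights.* Let $J=\lceil Ct^5\rceil$ and
$$W^\circ=\exp\Big(\frac\beta J\sum_{l=1}^JA(z+w_l)\Big),\qquad W=\min\{W^\circ,e^{C_1t^2}\},\qquad Z_0=\mathbb Ee^{\beta\bar A(z)}.$$
Given $z$, the variable $A(z+w)-\bar A(z)$ is centered and sub-Gaussian with parameter $O(t)$. Since $\beta\le t$,
$$e^{\beta\bar A(z)}\le\mathbb E[W^\circ\mid z]\le(1+1/t)\,e^{\beta\bar A(z)} .$$
Jensen's inequality, (2.2) and $\beta(D+1)\le2t$ give
$$Z_0\ge e^{-Ct^2},\qquad \mathbb E(W^\circ)^2\le\mathbb Ee^{2\beta A(z+w)}\le e^{Ct^2}.$$
For $C_1$ large, it follows that $\mathbb E(W^\circ-W)\le Z_0/t$. With (2.6) and $\|\nabla Q\|\le2t$, we get
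$$\mathbb EW\ge\tfrac34Z_0,\qquad\|\mathbb E[W\nabla Q(z)]\|\le(6+2\sqrt D)Z_0 .$$

Draw $\lceil ke^{C_2t^2}\rceil$ independent copies $(z_i,W_i)$. Both $W$ and $W\nabla Q(z)$ have norm at most $2te^{C_1t^2}$. Apply a second moment bound and the bounded differences inequality to their sample means. For $C_2$ large, these means are within $Z_0/4$ of their expectations except with probability $\delta/(8t)$. On that event,
$$\Big\|\frac{\sum_iW_i\nabla Q(z_i)}{\sum_iW_i}\Big\|\le14+4\sqrt D\le D/4. \tag{2.7}$$

*Step 3: differences.* Condition on the pairs $(z_i,W_i)$. Choose $i$ with probability proportional to $W_i$, draw a fresh $w$, and form
$$\tfrac12\big(A(z_i+w)-A(z_i-w)\big)\,w .$$
Its mean is the weighted average of the vectors $\nabla\bar A(z_i)$, which is within $D/4$ of $b$ by (2.7). Its inner product with any unit vector has subexponential norm $O(t)$.

Average $\lceil Cnt^2/D^2\rceil$ independent copies. Since $D\le C_0t$, Bernstein's inequality and a $1/2$-net of size $5^n$ show that the average is within $D/4$ of its mean, except with probability $e^{-5n}\le\delta/(8t)$. This completes the stage. ∎

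**Theorem 2.6.** The upper bounds in the last two rows of Table 1 hold.

*Proof.* Take $t^2=c\min\{n,d\}$ for adversarial noise and $t^2=c\min\{n,q\}$ for fixed noise. If $t<1$, Theorem 2.2 suffices, or finite differences when $n\le2$. Otherwise, for $c$ small, Lemma 2.4 or Lemma 2.5 uses at most $N/2$ queries.

Put
$$R=(C_3\sqrt n/t)^{1/p},\qquad\sigma=R/(C_3\sqrt n),\qquad A(u)=t\,h(\sigma u).$$
Each value of $A$ costs at most two evaluations. By (2.1), $A$ has the form (2.5) on $B(0,C_3\sqrt n)$, with $b=a/R^{p-1}$. Extending $\ell$ to a 1-Lipschitz function gives an instance of (2.5) on $\mathbb R^n$ that agrees with $A$ on this ball.

Every query is a standard Gaussian vector, or a sum or difference of two. At most $e^{Cn}$ such vectors are drawn. For $C_3$ large, all queries therefore lie in the ball except with probability $\delta/2$. The estimate $g=R^{p-1}\hat b$ has error $O((n/t^2)^{(p-1)/(2p)})$ with probability at least $1-\delta$. ∎

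## 3 Lower Bounds

Call $G>0$ *hard* if every method has an instance with $G\le\|a\|\le2G$ on which $\|g-a\|>\frac23\|a\|$ with probability greater than $\delta$. A level that is hard for one row of Table 1 is hard for the rows above it.

A small absolute constant is always hard. Indeed, take $\phi(y)=\pm\sin y_1$ and $f\equiv0$. For one of the two signs, $\|g-a\|\ge\|a\|$ with probability at least $1/2$. We may therefore assume from now on that $n$ exceeds a large constant.

Fix a smooth radial function $0\le\chi\le1$ that equals 1 on $B(0,1/2)$ and vanishes outside $B(0,1)$. Its first three derivatives can be taken to have operator norms bounded independently of the dimension.

We also use Šidák's inequality [15]. If $Z$ is standard Gaussian, $\|w_i\|\le1$ and $t\ge2$, then
$$\mathbb P\Big(\max_{i\le m}|Z\cdot w_i|\le t\Big)\ge\prod_{i\le m}\mathbb P(|Z\cdot w_i|\le t)\ge\exp\big(-2me^{-t^2/2}\big). \tag{3.1}$$

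### 3.1 Lower Bounds for Randomized Methods

As in [4], the hard functions are linear functions with a radial cutoff. We combine them with three kinds of noise.

**Theorem 3.1.** A level of order $(n/q)^{(p-1)/(2p)}$ is hard for fixed noise. A level of order $(n/d)^{(p-1)/(2p)}$ is hard for adversarial noise.

*Proof.* For $t\ge2$, put
$$R=(C\sqrt n/t)^{1/p},\qquad\omega(y)=\frac yR\,\chi\Big(\frac yR\Big),\qquad\phi_z(y)=\frac{z\cdot\omega(y)}t .$$
Then $\|\omega\|\le1$ and $\nabla\phi_z(0)=z/(tR)$. For $C$ large, $\phi_z\in\mathcal F_p$ whenever $\|z\|\le2\sqrt n$.

Let $S=\{z:0.9\sqrt n\le\|z\|\le1.1\sqrt n\}$. Say that the method *fails* if $z\in S$ and $\|tRg-z\|>0.8\sqrt n$. Draw $z=Z\sim\mathcal N(0,I)$. It suffices to show that, for each fixed seed, failure has probability at least some $\delta'>\delta$. Averaging over the seed and then fixing the instance shows that
$$G=0.9\sqrt n/(tR)\asymp(n/t^2)^{(p-1)/(2p)}$$
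is hard.

For an absolute $c_0>0$, we have $\mathbb P(Z\notin S)\le2e^{-c_0n}$, and every ball of radius $0.8\sqrt n$ has Gaussian measure at most $e^{-c_0n}$. Let $T$ be the sequence of answers. Fano's inequality gives
$$\mathbb P(\text{failure})\ge1-\frac{I(Z;T)+\log2}{c_0n}-2e^{-c_0n}. \tag{3.2}$$
For large $n$, this is at least $1/2$ whenever $I(Z;T)\le c_0n/4$.

*(i) Fixed noise, $t^2=C\log(1+N/k)$.* Let $f(y)=0$ when $|\phi_z(y)|\le1$, and $f(y)=\phi_z(y)$ otherwise. Let $y_i$ be the queries made when all answers are zero.

Put $c_1=\min\{1/4,c_0/3\}$. For $C$ large, (3.1) gives $\max_i|\phi_Z(y_i)|\le1$ with probability at least $e^{-c_1k}$. Since $k\le n\log4$, the intersection of this event with $\{Z\in S\}$ has probability at least $0.9e^{-c_1k}$.

This intersection is symmetric, and the output is constant on it. The method thus fails for at least one point of each pair $\pm z$ in it. The failure probability is at least $0.45e^{-k/4}$, which exceeds $\delta$ because $k\ge\log4$.

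*(ii) Fixed noise, $t^2=CN/n$.* Partition $\mathbb R^n$ into finitely many Borel cells, at least $N$, on each of which $\omega$ varies by at most $t/(4\sqrt n)$. On a cell $P$, choose a value $\omega_P$ of $\omega$ and set
$$f=z\cdot\omega_P/t+\xi_P .$$
The $\xi_P$ are drawn before the run, independently, with density $\kappa(s)=2\cos^2(\pi s)$ on $[-\frac12,\frac12]$. For $z\in S$ we have $|f-\phi_z|\le1$.

We may assume that the method visits exactly $N$ distinct cells. The density of the answers is then
$$\varrho(T\mid z)=\prod_{i=1}^N\kappa(T_i-z\cdot\omega_i/t),$$
where $\omega_i$ is determined by the earlier answers.

Following the approach of [16], apply the Gaussian logarithmic Sobolev inequality $\mathrm{Ent}(F^2)\le2\mathbb E\|\nabla F\|^2$ [11] to the Lipschitz function $F(z)=\sqrt{\varrho(T\mid z)}$. Integrating over $T$ gives
$$I(Z;T)\le\tfrac12\mathbb E\|\nabla_z\log\varrho(T\mid Z)\|^2\le\frac N{2t^2}\int\frac{(\kappa')^2}\kappa=\frac{2\pi^2N}{t^2}.$$
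The cross terms vanish because each score has mean zero given the past. Now (3.2) applies. Together, (i) and (ii) prove the first assertion.

*(iii) Adversarial noise, $t^2=Cd$.* The oracle answers with a prediction unless that prediction is inaccurate, an idea familiar from private query release [17]. It maintains the convex set of vectors consistent with its earlier answers. At a query $y$, let $\mu$ be the mean of $\phi_Z(y)$ given that $Z$ lies in this set, or $0$ if the set is null. The oracle returns $\mu+2j$, where $j$ is the integer with
$$\phi_z(y)-\mu-2j\in[-1,1).$$

With the seed fixed, the posterior of $Z$ is the Gaussian conditioned on the maintained set. By (2.2),
$$\mathbb P(|j|\ge l\mid\text{past})\le2e^{-l^2t^2/2}\qquad(l\ge1).$$
Each answer therefore has conditional entropy $O(e^{-t^2/4})$. Hence $I(Z;T)\lesssim Ne^{-t^2/4}$, and (3.2) applies for $C$ large. ∎

### 3.2 Lower Bounds for Deterministic Methods

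We must construct a smooth function with a large gradient at $0$ that is small on an arbitrary finite set. We first find a steep linear function that varies slowly on the set. We then subtract an approximate interpolant whose gradient at $0$ is small. The use of (3.1) in the first step follows Gluskin [18].

Let $Y\subset\mathbb R^n$ have $N+1$ points, and put $K=\lceil4|Y|/n\rceil$. Then $5\le K\le|Y|$ and $\log K\asymp d$. For $y\in\mathbb R^n$, let $\rho(y)$ be the least radius for which $B(y,\rho(y))$ contains at least $K$ points of $Y$. The function $\rho$ is positive and 1-Lipschitz.

**Lemma 3.2.** There is a vector $v$ with $\|v\|\gtrsim\sqrt{n/d}$ such that, for all $y,y'\in Y$,
$$|v\cdot y|\le\rho(y),\qquad|v\cdot(y-y')|\le\|y-y'\| .$$

*Proof.* Scan $Y$ in order of increasing $\rho$. Keep $y$ as a center if $B(y,\rho(y))$ is disjoint from the balls already kept. There are at most $|Y|/K\le n/4$ centers. Each $y\in Y$ has a center $y^*$ with $\|y-y^*\|\le2\rho(y)$.

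Let $Z$ be standard Gaussian in the subspace orthogonal to all centers, which has dimension at least $3n/4$. Consider the unit vectors along the nonzero differences $y-y^*$, and along $y-y'$ for $0<\|y-y'\|<\rho(y)$. There are at most $K|Y|\le nK^2$ of them.

Take $t=C\sqrt{\log K}$. By (3.1), all their inner products with $Z$ lie in $[-t,t]$ with probability at least $\exp(-2nK^{2-C^2/2})$. On the other hand, $\mathbb P(\|Z\|\le\sqrt n/2)\le e^{-cn}$. For $C$ large, some $z$ in the subspace therefore satisfies all these constraints and has $\|z\|>\sqrt n/2$.

Put $v=z/(4t)$. Then $|v\cdot y|=|v\cdot(y-y^*)|\le\rho(y)/2$. This also gives the second inequality when $\|y-y'\|\ge\max\{\rho(y),\rho(y')\}$. All other pairs were among the constraints. ∎

The next lemma handles interpolation at one scale. Its bounds depend only on the local number of points, which is what yields $\log(1+N/n)$ in place of $\log N$. It is proved in Appendix A.

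**Lemma 3.3.** There is an absolute $R_0$ with the following property. Let $R\ge R_0$ and $K\ge3$. Let $X\subset\mathbb R^n$ be finite, with at most $K$ points in each ball of radius $R$. Let $\alpha:X\to[-R,R]$ be 1-Lipschitz. Then there is a smooth $\psi:\mathbb R^n\to\mathbb R$ such that:

1. $|\psi-\alpha|\lesssim1$ and $\|\nabla\psi\|\lesssim1$ on $X$;
2. $\|\nabla^2\psi\|\lesssim1$ and $\|D^3\psi\|\lesssim\sqrt{\log K}$ on $\mathbb R^n$;
3. $\psi(y)=0$ whenever $\alpha$ vanishes on $X\cap B(y,R)$.

**Theorem 3.4.** Suppose $n/d$ exceeds a large absolute constant. For deterministic methods, a level of order $\sqrt{n/d}$ is hard when $p=2$, and a level of order $\sqrt n\,d^{-2/3}$ is hard when $p=3$.

*Proof.* Let $Y$ be any set of $N+1$ points containing $0$, and take $v$ from Lemma 3.2. For $j\in\mathbb Z$, let $\eta_j$ be the piecewise linear hat function supported on $[2^{j-1},2^{j+1}]$ with $\eta_j(2^j)=1$. These functions sum to 1 on $(0,\infty)$. On $Y$, define
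$$\alpha_j(y)=(v\cdot y)\,\eta_j(\rho(y)).$$
If $\alpha_j(y)\ne0$, then $|v\cdot y|\le2^{j+1}$. Since $\eta_j$ is $2^{1-j}$-Lipschitz, $\alpha_j$ is 5-Lipschitz and bounded by $2^{j+1}$.

Let $\Omega_j=\{2^{j-2}\le\rho\le2^{j+2}\}$ and $R_j=2^{j-4}$. A ball of radius $R_j$ contains fewer than $K$ points of $Y\cap\Omega_j$. For each $j$ for which $R_j$ meets the lower bound on the radius in Lemma 3.3, apply that lemma to $\alpha_j/32$ on $Y\cap\Omega_j$. Multiply the result by 32 to obtain $\psi_j$.

By property 3, $\psi_j$ is supported in the interior of $\Omega_j$, and only finitely many $\psi_j$ are nonzero. Each point lies in at most five sets $\Omega_j$. The omitted functions $\alpha_j$ have sum $O(1)$ on $Y$. Hence $\phi_Y(y)=v\cdot y-\sum_j\psi_j(y)$ satisfies
$$\max_Y|\phi_Y|\lesssim1,\qquad\|\nabla^2\phi_Y\|\lesssim1,\qquad\|D^3\phi_Y\|\lesssim\sqrt d,$$
$$\|\nabla\phi_Y(0)\|\ge\|v\|-C\gtrsim\sqrt{n/d}.$$

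Now run the method with all answers equal to zero. Let $Y$ contain its queries and the origin, padded to $N+1$ points. Take
$$\phi=c\,\phi_Y\quad(p=2),\qquad\phi(y)=c\,\phi_{d^{-1/6}Y}(d^{-1/6}y)\quad(p=3).$$
Then $\phi\in\mathcal F_p$ and $|\phi|\le1$ on $Y$. After scaling down if necessary, $\|\nabla\phi(0)\|$ equals a fixed level $G$ of the stated order. Both $\phi$ and $-\phi$ are consistent with the zero answers, so the error is at least $G$ for one of them. ∎

### 3.3 Consequences for the Norm Condition

*Proof of Theorem 1.3.* Theorems 2.1 and 2.6 give the upper bounds on $E$. Theorems 3.1 and 3.4, together with the constant hard level, give a hard level $G$ of the order of each entry of Table 1. For deterministic methods with $p=3$, we take the largest of the constant, adversarial and deterministic levels. Since $E\ge2G/3$, the table follows.

The bound $\Gamma(\theta)\le E/\theta$ is immediate. Conversely, suppose a method guarantees (1.1) whenever $\|a\|\ge\Gamma$. Since $\theta<2/3$, hardness implies $\Gamma\ge G$.

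Fix a vector $w$ of norm $\Gamma+2G$. Form a new method by adding $w\cdot y$ to each answer and subtracting $w$ from the output. Adding a linear function preserves Assumptions 1.1 and 1.2. On every instance with $\|a\|\le2G$, the new method therefore guarantees error at most $\theta(\Gamma+4G)\le5\theta\Gamma$. Hardness gives $\Gamma\ge2G/(15\theta)$. ∎

## 4 Final Remarks

Under bounded noise, finite differences are optimal up to constants among deterministic methods of comparable cost, and a random rotation improves on them by a power of the dimension. Further evaluations help only logarithmically, with one exception. Against fixed noise and at constant $\delta$, the optimal randomized error decreases as a power of $N/n$ until $N$ is of order $n\log n$.

These are worst-case results on the number of evaluations. We have not optimized the constants or addressed the computational cost of the recovery rule in Section 2.1. The optimal randomized error for $0<\delta<4^{-n}$ is not determined here.

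## A Derivations

### A.1 Proof of Lemma 3.3

We use a regularization of Lasry–Lions type [19], smooth it by Gaussian convolution, and then localize it. Dimension-free control of third derivatives is impossible in general, as shown by Nemirovski and Semenov [20]. Their obstruction also motivated the sign-changing construction in Section 2.1.

Write $X=\{y_i\}$, $\alpha_i=\alpha(y_i)$ and $\tau=(\log K)^{-1/2}$. If $X$ is empty, take $\psi=0$.

*Step 1: local interpolants.* For a nonempty $S\subset X$, let $\lambda$ range over probability vectors on $S$, and write $\bar y=\sum_i\lambda_iy_i$. Define
$$\Phi_S(y,z)=\min_\lambda\Big\{\sum_i\lambda_i\big[\alpha_i+\|y-y_i\|^2+4\tau z\cdot(y-y_i)\big]+\|y-\bar y\|^2\Big\}.$$
Expanding the squares gives $\Phi_S(y,z)=2\|y\|^2+4\tau z\cdot y-F_S(y+\tau z)$, where
$$F_S(w)=\max_\lambda\Big\{4w\cdot\bar y-\|\bar y\|^2-\sum_i\lambda_i(\alpha_i+\|y_i\|^2)\Big\}.$$
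This is the conjugate of a 2-strongly convex function, evaluated at $4w$. So $F_S$ is convex, and its gradient, which equals $4\bar y$ at an optimizer, is 8-Lipschitz.

For standard Gaussian $Z$, put
$$\psi_S(y)=\mathbb E\Phi_S(y,Z)=2\|y\|^2-\mathbb EF_S(y+\tau Z).$$
This function is smooth, and
$$\nabla\psi_S(y)=4\mathbb E(y-\bar y),\qquad\|\nabla^2\psi_S\|\le4,\qquad\|D^3\psi_S\|\le8/\tau. \tag{A.1}$$
For the last bound, place two derivatives on $F_S$ and one on the Gaussian density.

*Step 2: size and locality.* Fix $y$ with $r=\operatorname{dist}(y,X)<R/36$. Let $y_o$ be a nearest point of $X$, and put $r_i=\|y-y_i\|$ and $S_0=X\cap B(y,R)$. Call $S$ *admissible* if
$$X\cap B(y,R/3)\subset S\subset S_0 .$$
With the convention $0/0=0$, let
$$\zeta=2+\max_{y_i\in S_0}\frac{4\tau|Z\cdot(y-y_i)|}{r_i}.$$
A union bound gives $\mathbb P(\zeta>2+s)\le2K^{1-s^2/32}$. In particular, each fixed moment of $\zeta$ is $O(1)$.

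Let $b_i$ be the square bracket in the definition of $\Phi_S(y,Z)$, minus $\alpha_o$. Since $|\alpha_i-\alpha_o|\le2r_i$, we have $|b_i-r_i^2|\le\zeta r_i$. Consequently $b_i\ge(r^2-\zeta^2)/2$. For admissible $S$, comparison with the point mass at $y_o$ gives, at an optimizer,
$$\tfrac12(r^2-\zeta^2)+\|y-\bar y\|^2\le\Phi_S(y,Z)-\alpha_o\le3r^2+\zeta^2. \tag{A.2}$$
Thus $\|y-\bar y\|\le2(r+\zeta)$.

If $\lambda_i>0$ at an optimizer, first-order optimality gives
$$b_i+2(y-\bar y)\cdot(y-y_i)\le b_o+2(y-\bar y)\cdot(y-y_o).$$
It follows that $r_i^2-r^2\le5(r+\zeta)(r_i+r)$, and so $r_i\le6(r+\zeta)$. When $\zeta\le R/36$, only points in $B(y,R/3)$ carry weight. On that event, $\Phi_S(y,Z)$ is the same for all admissible $S$.

By (A.2) and Hölder's inequality, for $R_0$ large,
$$\|\Phi_S(y,Z)-\Phi_{S_0}(y,Z)\|_{L^2}\lesssim R^2\,\mathbb P(\zeta>R/36)^{1/4}\lesssim K^{-5}.$$
Let $e$ be a unit vector and $\mathrm{He}_j$ the probabilists' Hermite polynomial of degree $j$. Differentiating the Gaussian convolution gives
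$$\partial_e^j(\psi_S-\psi_{S_0})(y)=\tau^{-j}\,\mathbb E\big[(\Phi_S-\Phi_{S_0})(y,Z)\,\mathrm{He}_j(Z\cdot e)\big].$$
Hence, for admissible $S$,
$$\|D^j(\psi_S-\psi_{S_0})(y)\|\lesssim K^{-3},\qquad0\le j\le3. \tag{A.3}$$

*Step 3: gluing.* Put $\chi_i(y)=\chi((y-y_i)/R)$ and
$$w_S=\prod_{y_i\in S}\chi_i\prod_{y_i\notin S}(1-\chi_i).$$
These weights sum to 1 over all $S\subset X$. Near the point $y$ of Step 2, only admissible sets have nonzero weight, and at most $K$ factors vary. The product rule gives $\sum_S\|D^jw_S(y)\|\lesssim K^j$ for $j\le3$, because the undifferentiated factors sum to 1.

On $\{\operatorname{dist}(\cdot,X)<R/36\}$, define $\Psi=\sum_{S\ne\emptyset}w_S\psi_S$. By (A.3), $\Psi-\psi_{S_0}$ and its first three derivatives are $O(1)$ at $y$. With (A.1) and (A.2), this gives
$$\tfrac12r^2-C\le\Psi(y)-\alpha_o\le3r^2+C,$$
$$\|\nabla\Psi(y)\|\lesssim1+r,\qquad\|\nabla^2\Psi(y)\|\lesssim1,\qquad\|D^3\Psi(y)\|\lesssim1/\tau .$$

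*Step 4: cutoff.* Let $\eta(s)=s\,\chi(10^5s/R^2)$, with $\chi$ taken in dimension one. Recall that $|\alpha_o|\le R$. For $R_0$ large, $\eta(\Psi)$ equals $\Psi$ near $X$ and vanishes where $r\ge R/72$. It therefore extends by zero to a smooth function $\psi[\alpha]$ on $\mathbb R^n$.

We have $|\eta^{(j)}|\lesssim R^{2-2j}$ for $1\le j\le3$, and $\|\nabla\Psi\|\lesssim R$. The chain rule and the bounds of Step 3 show that $\psi[\alpha]$ has properties 1 and 2.

Finally, $\psi[\alpha](y)$ depends on $\alpha$ only through its values in $B(y,R)$. The function $\psi=\psi[\alpha]-\psi[0]$ therefore has all three properties. ∎
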